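\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\htop}{h_{\mathrm{top}}}

\title{Entropy without distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobbs and Mihalache computed the H\"older exponent of topological entropy at typical parameters of the real quadratic family: it is the entropy divided by the Lyapunov exponent of the critical value. We give a short proof of their formula, which follows the lengths of intervals and uses no distortion estimates. It also shows that their weak regularity hypothesis can be dropped.
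\end{abstract}

\section{Introduction}

We are concerned with how fast the topological entropy $h(a)$ of the map $f_a(x)=x^2+a$, $a\in[-2,\frac14]$, changes with $a$. The function $h$ is continuous \cite{MisSzl,MilThu} and non-increasing \cite{MilThu,Dou}, and Guckenheimer \cite{Guc80} obtained H\"older estimates for it. Dobbs and Mihalache \cite{DM} found its exact H\"older exponent at almost every parameter where it is not locally constant. The aim of this note is a simpler proof of their formula, under fewer hypotheses.

\medskip

Let $\V$ be the set of parameters $a$ such that $h(a')\ne h(a)$ for all $a'\neq a$. When the limit exists, write
$$\la(a):=\lim_{n\to\infty}\frac1n\log|(f_a^n)'(a)|$$
for the Lyapunov exponent of the critical value.

\begin{thm}\label{thmQuad}
Let $a\in\V$ and suppose that $\la(a)$ exists and is positive. Then
$$\lim_{t\to0}\frac{\log|h(a+t)-h(a)|}{\log|t|}=\frac{h(a)}{\la(a)}.$$
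\end{thm}

At $a=-2$ the limit is one-sided. The principal result of \cite{DM}, Theorem~1 there, is this statement under the additional assumption of Tsujii's weak regularity condition \cite{Tsu93},
\begin{equation}\tag{WR}\label{equWR}
\lim_{\delta\to0^+}\liminf_{n\to\infty}\frac1n\sum_{\substack{1\le j\le n\\ |f_a^j(0)|\le\delta}}\log|f_a'(f_a^j(0))|=0.
\end{equation}

The reason \eqref{equWR} is not needed is as follows. A close return to the critical point may distort an interval badly, or even fold it. Yet the \emph{length} of the interval is still multiplied by at least a fixed fraction of the derivative, however deep the return. Close returns are rare, simply because the critical point is not periodic. So the total loss of length has an arbitrarily small exponential rate.

\subsection{Unimodal families}

As in \cite{DM}, the formula comes from a one-sided statement about general families. Let $I:=[-1,1]$. A \emph{smooth unimodal map} is a $\mathcal C^2$ map $g:I\to I$ with $g(\partial I)\subset\partial I$, whose only critical point is $0$, and for which $0$ is a turning point. Given a $\mathcal C^2$ family $G:I\times[0,t_0]\to I$ of such maps $g_t=G(\cdot,t)$, put
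$$g:=g_0,\qquad c_n(t):=g_t^n(0),\qquad c_n:=c_n(0),\qquad h(t):=\htop(g_t).$$

\begin{defi}\label{defAdm}
The family $G$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $g''(0)\ne0$;
\item[(A2)] $\la:=\lim_{n}\frac1n\log|(g^n)'(c_1)|$ exists and is positive;
\item[(A3)] $G$ is transversal, that is,
$$Q:=\lim_{n\to\infty}\frac{c_{n+1}'(0)}{(g^n)'(c_1)}=\sum_{j\ge0}\frac{\partial_tG(c_j,0)}{(g^j)'(c_1)}\ne0;$$
\item[(A4)] $\bigcup_{n\ge 0}g^{-n}(0)$ is dense in $I$, and $h(0)>0$.
\end{itemize}
\end{defi}

In (A3), the series converges by (A2), and equals the limit by the chain rule.

\begin{thm}\label{thmFam}
Let $G$ be admissible. If $h$ is monotone and $h(t)\ne h(0)$ for all $t>0$, then
$$\lim_{t\to0^+}\frac{\log|h(t)-h(0)|}{\log t}=\frac{h(0)}{\la}.$$
\end{thm}

The \emph{well-rooted} families of \cite{DM} are those satisfying (A1)--(A3) for which $g$ is S-unimodal and weakly regular. They satisfy (A4) by Fact~\ref{factS} below. Hence Theorem~\ref{thmFam} contains the general form of their result, \cite[Theorem~6]{DM}.

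\begin{proof}[Proof of Theorem~\ref{thmQuad} from Theorem~\ref{thmFam}]
The entropy vanishes on $[-\frac34,\frac14]$, so $a\in\V$ implies $h(a)>0$ and $a<\frac14$. Let $\rho(a):=(1+\sqrt{1-4a})/2$, a fixed point of $f_a$. For either sign (only $+$ if $a=-2$) and small $t\geq0$, set
$$g_t(x):=f_{a\pm t}(\rho x)/\rho,\qquad \rho=\rho(a\pm t).$$
Conditions (A1) and (A2) are clear, and (A4) follows from Fact~\ref{factS}. We have
$$c_{n+1}'(0)=\pm\rho(a)^{-1}\partial_af_a^{n+1}(0)+O(1),\qquad (g^n)'(c_1)=(f_a^n)'(a),$$
so $Q=\pm\rho(a)^{-1}\sum_{j\geq 0}1/(f_a^j)'(a)$. This is non-zero by a theorem of Levin, reproved as Proposition~\ref{propLevin}. The hypotheses on $h$ follow from monotonicity of entropy and $a\in\V$.
\end{proof}

\subsection{Further remarks}

The plan of the proof is that of Dobbs and Mihalache. One compares the motion of the critical orbit in the smooth family with its motion in the tent family, and links the two through parameters with periodic critical point.

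They carry out this plan with Tsujii's parameter exclusion lemmas \cite{Tsu93}, which use \eqref{equWR} to provide times at which a parameter interval reaches large scale with bounded distortion. They then continue certain preimages of the critical point in both families, analyse separately the smooth maps which are not conjugate to tent maps, and apply derivative bounds of Brucks and Misiurewicz \cite{BruMis}. Here a scalar recursion for lengths (Lemma~\ref{lemRec}) replaces the distortion theory, and the intermediate value theorem (Lemma~\ref{lemTwo}) replaces the continuations. The semi-conjugacy is used only to read off signs along the critical orbit. Apart from monotonicity of entropy in the quadratic family, the only results we quote are the classical Facts~\ref{factMT}--\ref{factS}.

Several ingredients are known, although we prove them. Tiozzo \cite{Tio} showed that the entropy zero of the kneading series is simple, and used this to bound changes of entropy from above, as we do. Our computation in Lemma~\ref{lemSimple} is a form of the tent map estimates of \cite{MisVis,BruMis}, followed by the usual period doubling reduction. The end of the proof of Lemma~\ref{lemSep} adapts an observation made in \cite[\S3.2]{DM} for parabolic parameters. The argument in \S\ref{sectParam} is the transfer operator method of Levin \cite{Lev} and Tsujii \cite{Tsu00}.

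H\"older exponents with respect to combinatorial parameters are computed in \cite{Tio} and, for core entropy, by Kewarth \cite{Kew}. Gao and Gao \cite{GaoGao} give an analogue of the formula for the fair entropy of tent maps.

\subsection{Structure}

Section~\ref{sectPrel} states the quoted facts and proves two lemmas on tent maps. Theorem~\ref{thmFam} is proved in \S\ref{sectProof}, and transversality of the quadratic family in \S\ref{sectParam}.

\section{Preliminaries}\label{sectPrel}

The length of an interval $J$ is denoted by $|J|$. Conjugating by $x\mapsto-x$ if necessary, we assume that our unimodal maps have a minimum at $0$.

\subsection{Semi-conjugacies and preimages}

For $b\in(1,2]$, define
$$T_b(y):=b|y|-1,\qquad y_n(b):=T_b^n(0).$$
Thus $y_1(b)=-1$ and $y_2(b)=b-1$. The interval $[-1,b-1]$ is invariant, so it contains every $y_n(b)$. In particular $|y_n(b)|\le1$.

\begin{fact}[{\cite[\S7]{MilThu}}]\label{factMT}
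Let $g$ be a smooth unimodal map with entropy $\log b>0$. Then $b\le2$, and there is a continuous non-decreasing map $\phi:I\to\R$ with $\phi(0)=0$ and $\phi\circ g=T_b\circ\phi$.
\end{fact}

We need only the following consequence: $y_n(b)=\phi(g^n(0))$ is either zero or of the same sign as $g^n(0)$, and it is zero if $g^n(0)=0$.

\begin{fact}[{\cite{Mis}}]\label{factCont}
In a continuous family of unimodal maps, the entropy is continuous at every parameter where it is positive.
\end{fact}

A smooth unimodal map $g$ is \emph{S-unimodal} if $|g'|^{-1/2}$ is convex on each side of $0$ and $|g'|>1$ on $\partial I$. The rescaled quadratic maps above are S-unimodal.

\begin{fact}[{\cite{Sin,Guc79,NowSan}}]\label{factS}
An S-unimodal map satisfying \textup{(A1)} and \textup{(A2)} satisfies \textup{(A4)}.
\end{fact}

Indeed, by Singer's theorem a non-repelling cycle would attract the critical orbit, which (A2) forbids. Guckenheimer's theorem on wandering intervals then gives density of the preimages; see also \cite[Chapter~II]{dMvS}. The entropy is positive because the laps of $g^n$ shrink exponentially \cite{NowSan}. This last point is not needed for Theorem~\ref{thmQuad}.

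\subsection{Tent maps and kneading series}

Given signs $\sigma_1,\sigma_2,\ldots\in\{\pm1\}$, put
$$\theta_0:=1,\qquad\theta_j:=\sigma_1\cdots\sigma_j,\qquad\Theta(z):=\sum_{j\ge0}\theta_jz^j\quad(|z|<1).$$
Suppose that $\sigma_jy_j(b)\ge0$ for $1\le j\le n$. For these $j$ we have $y_{j+1}(b)=b\sigma_jy_j(b)-1$, and induction gives
\begin{equation}\label{equKnead}
\sum_{j=0}^n\theta_jb^{-j}=-\theta_nb^{-n}y_{n+1}(b).
\end{equation}

\begin{lem}\label{lemSimple}
Let $b\in(1,2]$.
\begin{itemize}
\item[(a)] If $\sigma_jy_j(b)\ge0$ for all $j\ge1$, then $1/b$ is a simple zero of $\Theta$.
\item[(b)] If $y_m(b)=0$ for some $m\ge1$, then $b^m>2$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $b>\sqrt2$. Then (b) holds because $m\ge2$. For (a), letting $n\to\infty$ in \eqref{equKnead} gives $\Theta(1/b)=0$, and hence
$$b^{-1}\Theta'(1/b)=\sum_{n\ge0}\sum_{j>n}\theta_jb^{-j}=\sum_{n\ge0}\theta_nb^{-n}y_{n+1}(b).$$
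As $\Theta(1/b)=0$, we may replace $y_{n+1}(b)$ in the last sum by $w_n:=y_{n+1}(b)+1-b/2$. Now $\theta_0w_0=\theta_1w_1=-b/2$, and $|w_n|\le b/2$ for all $n$. Therefore
$$b^{-1}\Theta'(1/b)\le-\frac b2\left(1+\frac1b-\frac1{b(b-1)}\right)=\frac{2-b^2}{2(b-1)}<0.$$

If $b\le\sqrt2$, then $b(b-1)<1$, and induction on $j\geq 0$ gives
$$y_{2j}(b)=-(b-1)y_j(b^2),\qquad y_{2j+1}(b)=b(b-1)|y_j(b^2)|-1<0.$$
In (a), it follows that $\sigma_{2j+1}=-1$ and that the signs $\tilde\sigma_j:=-\sigma_{2j}$ satisfy the hypothesis for $b^2$. Their series $\tilde\Theta$ satisfies $\Theta(z)=(1-z)\tilde\Theta(z^2)$. In (b), $m$ is even and $y_{m/2}(b^2)=0$. So both statements for $b$ follow from those for $b^2$, and repeated squaring brings $b$ into $(\sqrt2,2]$.
\end{proof}

The next lemma will give the lower bound on the change of entropy.

\begin{lem}\label{lemSep}
Given $b\in(1,2]$ and $P\ge1$, there is $\eta>0$ with the following property. Let $B\subset(1,2]$ be a compact interval containing $b$, $\beta$ and $\beta'$, where $\beta\ne b$ and
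$$y_k(\beta)=y_{k'}(\beta')=0,\qquad 1\le k<k'\le k+P.$$
Then $|B|\ge\eta\,(b-1)(\max B)^{-k'}$.
\end{lem}

\begin{proof}
From $|y_{j+1}(B)|\le(\max B)|y_j(B)|+|B|$ we get $|y_j(B)|\le|B|(\max B)^j/(b-1)$. So it is enough to derive a contradiction, for small $\eta$, from the assumption
$$|y_j(B)|<\eta\quad\text{for all }j\le k'.$$
The case $j=2$ says that $|B|<\eta$.

Take $\eta$ so small that each of $y_1(b),\ldots,y_P(b)$ is either zero or of modulus at least $2\eta$. Since $y_k(\beta)=0$, we have $y_{k'-k}(\beta)=y_{k'}(\beta)$. This number is within $\eta$ both of $y_{k'-k}(b)$ and of $y_{k'}(\beta')=0$. Hence $y_{k'-k}(b)=0$. Unless $0$ is periodic for $T_b$, we are done.

Otherwise let $m\in[2,P]$ be its least period. As $|y_k(b)|<\eta$, $m$ divides $k$. If $\eta$ is small and $|y|<\eta$, then $T_\beta^j(y)$ has the sign of $y_j(b)$ for $0<j<m$, so
$$T_\beta^m(y)=y_m(\beta)\pm\beta^m|y|.$$
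Near $b$, the function $y_m$ is a polynomial of degree $m-1\geq1$, and $0<|\beta-b|<\eta$. For small $\eta$ we thus have $y_m(\beta)\ne0$, and $\beta^m>2$ by Lemma~\ref{lemSimple}(b). For $1\le i<k/m$ we have $|y_{im}(\beta)|<\eta$, because $y_{im}(b)=0$, and so
$$|y_{(i+1)m}(\beta)|\ge2|y_{im}(\beta)|-|y_m(\beta)|.$$
By induction $|y_k(\beta)|\ge|y_m(\beta)|>0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thmFam}}\label{sectProof}

Let $G$ be admissible. For $t>0$ and $n\ge1$, the objects we follow are the interval
$$J_n:=c_n([0,t])\ni c_n$$
and its length $\ell_n:=|J_n|$; their dependence on $t$ is suppressed. We show that $J_n$ avoids $0$ until time roughly $\la^{-1}\log(1/t)$, and that it then meets $0$ twice within a bounded number of steps. The two lemmas on tent maps turn these statements into the two halves of the theorem.

Set $D_n:=|(g^{n-1})'(c_1)|$, so that $D_1=1$ and $D_{n+1}=|g'(c_n)|D_n$. By (A1) there is $C\ge1$ with
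$$C^{-1}|x|\le|g'(x)|\le C|x|,\qquad|g''|\le C,\qquad|\partial_tG|\le C.$$
By (A2), $c_n\ne0$ for all $n\ge1$, and
\begin{equation}\label{equRates}
D_n=e^{\la n+o(n)},\qquad|c_n|=e^{o(n)},
\end{equation}
the second because $|c_n|$ is comparable to $D_{n+1}/D_n$.

Fix $\eps$ with $0<\eps<\min(1,\la/3)$ and put
$$N_-:=\left\lfloor\frac{\log(1/t)}{\la+3\eps}\right\rfloor,\qquad N_+:=\left\lfloor\frac{\log(1/t)}{\la-3\eps}\right\rfloor.$$
We write $A\lesssim A'$ if $A$ is at most a constant times $A'$. Such constants, and the meaning of ``small $t$'', may depend on $G$ and $\eps$, but not on $t$ or $n$.

\subsection{Growth of intervals}

We normalise the lengths by setting $u_n:=\ell_n/(tD_n)$. Let $K:=2C^2$ and $\kappa:=1/(8C^2)$, and note that $u_1\le K$.

\begin{lem}\label{lemRec}
For all $t>0$ and $n\ge1$ there is a number $r_n$ such that
$$|u_{n+1}-r_nu_n|\le\frac K{D_{n+1}},\qquad|r_n-1|\le K\frac{\ell_n}{|c_n|},\qquad r_n\ge\kappa.$$
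\end{lem}

\begin{proof}
Define $r_n$ by $|g(J_n)|=r_n|g'(c_n)|\ell_n$, with $r_n:=1$ if $\ell_n=0$. For $s\in[0,t]$ we have $|c_{n+1}(s)-g(c_n(s))|\le Ct$, so $\ell_{n+1}$ is within $2Ct$ of $|g(J_n)|$. Dividing by $tD_{n+1}$ gives the first inequality.

On $J_n$ we have $|g'-g'(c_n)|\le C\ell_n$. By the mean value theorem, $|g(J_n)|$ is within $C\ell_n^2$ of $|g'(c_n)|\ell_n$, which gives the second.

Let $e$ be an endpoint of $J_n$ of largest modulus, so $|e|\ge\max(|c_n|,\ell_n/2)$. On the quarter of $J_n$ adjacent to $e$ we have $|x|\ge|e|/2\ge|c_n|/2$. Hence $|g(J_n)|\ge|c_n|\ell_n/(8C)$, which gives the third.
\end{proof}

\begin{lem}\label{lemAvoid}
For small $t$, we have $0\notin J_n$ whenever $1\le n\le N_-$.
\end{lem}

\begin{proof}
We show by induction that $K\ell_n\le\eps|c_n|$ for these $n$. This suffices, since $c_n\in J_n$. If the inequality holds for all $1\le j<n$, then $r_j\le e^\eps$ for these $j$, so
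$$u_n\le e^{\eps n}\sum_{j\geq1}\frac K{D_j}\lesssim e^{\eps n}.$$
By \eqref{equRates},
$$\frac{\ell_n}{|c_n|}=\frac{t\,u_nD_n}{|c_n|}\lesssim t\,e^{(\la+2\eps)n}\le t^{\eps/(\la+3\eps)}.$$
The implied constant does not depend on $n$ or $t$, so the induction closes for small $t$.
\end{proof}

\begin{lem}\label{lemLarge}
There is $\delta>0$ such that, for small $t$, we have $\ell_n\ge\delta$ for some $n$ with $1\le n\le N_+$.
\end{lem}

\begin{proof}
Choose an integer $M$ with $e^{-\eps M}\le\kappa$. As $0$ is not periodic for $g$, there is $\tau>0$ such that no point of $(-\tau,\tau)$ returns to $(-\tau,\tau)$ in fewer than $M$ steps. Choose $\delta>0$ with $1-K\delta/\tau\ge e^{-\eps}$. By \eqref{equRates} and (A3), we can also fix $m$ so large that
$$K\sum_{j>m}\frac{e^{2\eps j}}{D_j}<\frac{|Q|}4,\qquad\frac{|c_m'(0)|}{D_m}>\frac{3|Q|}4.$$
For small $t$ we then have $N:=N_+\geq m$ and $u_m\ge|c_m(t)-c_m|/(tD_m)>3|Q|/4$.

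Suppose that $\ell_n<\delta$ for all $1\le n\le N$. For such $n$, Lemma~\ref{lemRec} gives $r_n\ge e^{-\eps}$ if $|c_n|\ge\tau$, and $r_n\ge e^{-\eps M}$ in any case. Since $c_0=0$, at most $j/M$ of the indices $n\in[1,j]$ have $|c_n|<\tau$. Consequently
$$R_j:=r_m\cdots r_{j-1}\ge e^{-2\eps j}\qquad(m\le j\le N),$$
where $R_m=1$. Divide the inequality $u_j\ge r_{j-1}u_{j-1}-K/D_j$ by $R_j$ and sum over $m<j\le N$. This gives
$$\frac{u_N}{R_N}\ge u_m-K\sum_{j>m}\frac{e^{2\eps j}}{D_j}>\frac{|Q|}2.$$
Therefore
$$\delta>\ell_N=tD_Nu_N\ge\frac{|Q|}2\,t\,e^{-2\eps N}D_N=t^{-\eps/(\la-3\eps)+o(1)}$$
as $t\to0$, which is impossible for small $t$.
\end{proof}

\begin{lem}\label{lemTwo}
There is $P\ge1$ such that, for small $t$, there are $k,k'$ with
$$0\in J_k\cap J_{k'},\qquad1\le k<k'\le k+P,\qquad k'\le N_++P.$$
\end{lem}

\begin{proof}
Take $\delta$ from Lemma~\ref{lemLarge}, and divide $I$ into finitely many intervals $U$ of length at most $\delta/2$. Each set $g^{-p}(0)$ is finite. So by (A4), for each $U$ there are two exponents $p<p'$ such that both $g^p$ and $g^{p'}$ have a zero in the interior of $U$. Let $P$ bound all these exponents. The zeros are simple, since $0$ is not periodic. Thus there are $x_\pm\in U$ with $\pm g^p(x_\pm)>0$. For small $t$, it follows that $\pm g_s^p(x_\pm)>0$ for all $s\in[0,t]$. The same applies to $p'$.

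For some $1\le n\le N_+$, the interval $J_n$ has length at least $\delta$, so it contains one of the $U$. Write $x_\pm=c_n(s_\pm)$ with $s_\pm\in[0,t]$. The points $c_{n+p}(s_\pm)=g_{s_\pm}^p(x_\pm)$ have opposite signs, so $0\in J_{n+p}$. Likewise $0\in J_{n+p'}$.
\end{proof}

\subsection{The change in entropy}

\begin{proof}[Proof of Theorem~\ref{thmFam}]
Put $b(t):=e^{h(t)}$ and $b:=b(0)>1$. By Fact~\ref{factCont}, $b(t)\to b$ as $t\to0$. So $|h(t)-h(0)|$ is comparable to $|b(t)-b|$, and Fact~\ref{factMT} applies to $g_s$ for all small $s$.

Let $\sigma_j$ be the sign of $c_j$, and let $\Theta$ be the corresponding series. By Fact~\ref{factMT} and Lemma~\ref{lemSimple}(a), $\Theta$ has a simple zero at $1/b$. By Lemma~\ref{lemAvoid}, $c_j(t)$ also has sign $\sigma_j$ for $1\le j\le N_-$. So \eqref{equKnead} holds for the slope $b(t)$ with $n=N_-$. Adding the tail of the series, we obtain
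\begin{equation}\label{equUpper}
|b(t)-b|\lesssim|\Theta(1/b(t))|\lesssim b(t)^{-N_-}.
\end{equation}

In the other direction, let $B$ be the interval with endpoints $b$ and $b(t)$. Lemma~\ref{lemTwo} provides $s,s'\in[0,t]$ with $c_k(s)=c_{k'}(s')=0$, and $s\ne0$ because $c_k\ne0$. By the hypotheses on $h$, the slopes $\beta:=b(s)$ and $\beta':=b(s')$ lie in $B$, and $\beta\ne b$. By Fact~\ref{factMT}, $y_k(\beta)=y_{k'}(\beta')=0$. Lemma~\ref{lemSep} now yields
\begin{equation}\label{equLower}
(\max B)^{-N_+}\lesssim|B|=|b(t)-b|.
\end{equation}

Both $b(t)$ and $\max B$ tend to $e^{h(0)}$. Taking logarithms in \eqref{equUpper} and \eqref{equLower}, we find
$$\frac{h(0)}{\la+3\eps}\le\liminf_{t\to0^+}\frac{\log|h(t)-h(0)|}{\log t}\le\limsup_{t\to0^+}\frac{\log|h(t)-h(0)|}{\log t}\le\frac{h(0)}{\la-3\eps}.$$
Letting $\eps\to0$ proves the theorem.
\end{proof}

\section{Transversality in parameter space}\label{sectParam}

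It remains to justify (A3) for the quadratic family. For real parameters, Levin's theorem has a short proof.

\begin{prop}[Levin \cite{Lev}]\label{propLevin}
Let $a\in[-2,\frac14]$ and $\mu_j:=1/(f_a^j)'(a)$. If $\sum_{j\geq0}|\mu_j|<\infty$, then $S:=\sum_{j\geq0}\mu_j\ne0$.
\end{prop}

\begin{proof}
Write $f:=f_a$ and $v_j:=f^j(a)\in[-2,2]\setminus\{0\}$, so that $\mu_{j+1}=\mu_j/(2v_j)$. The function
$$H(z):=\sum_{j\ge0}\frac{\mu_j}{z-v_j}$$
is holomorphic on $\C\setminus[-2,2]$, and integrable with respect to area on $\Delta:=\{|z|<4\}$. For $z=f(w)\notin\R$ we have
$$\frac1{4w^2}\left(\frac1{w-v_j}+\frac1{-w-v_j}\right)=\frac1{2v_j}\left(\frac1{z-v_{j+1}}-\frac1{z-a}\right).$$
Multiplying by $\mu_j$ and summing, we obtain
$$\frac{H(w)+H(-w)}{f'(w)^2}=H(z)-\frac S{z-a}.$$

Suppose that $S=0$. Then $|H(f(w))|\,|f'(w)|^2\le|H(w)|+|H(-w)|$ almost everywhere. Integrate this over the symmetric set $f^{-1}(\Delta)$, which $f$ maps two-to-one onto $\Delta$, to get
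$$\int_\Delta|H|\le\int_{f^{-1}(\Delta)}|H|.$$
But $f^{-1}(\Delta)\subset\{|w|<3\}$. So $H$ vanishes on $\{3<|z|<4\}$, and hence on all of $\C\setminus[-2,2]$.

On the other hand, $v_j\ne a$ for $j\ge1$, since $v_{j-1}\ne0$. By dominated convergence, $iyH(a+iy)\to\mu_0=1$ as $y\to0^+$. This is a contradiction.
\end{proof}

\end{document}
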